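\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\begin{document}
\title{A short proof of Zhan's theorems on Hamiltonian graphs without near-spanning cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H\"aggkvist asked in 1984 for Hamiltonian graphs of large minimum degree in which no cycle omits exactly two vertices. Zhan recently constructed such graphs for every minimum degree $d\ge 3$ and every order $n\ge 15d-14$. For $n\ge (k+1)[(d-1)(k+3)+1]$, he also excluded all the cycle lengths $n-1,\dots,n-k$ at once. We derive both theorems, with the same bounds, from one short argument. Zhan's graph is a ring of $k+1$ blocks, so a cycle that omits at most $k$ vertices contains a whole block. A degree count then forces it to contain the next block, and hence all of them.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and undefined terms are as in [1]. We write $|G|$ for the order of a graph $G$ and $\delta(G)$ for its minimum degree. An {\it $\ell$-cycle} is a cycle with $\ell$ vertices. A cycle {\it omits} the vertices that do not lie on it, and it {\it covers} a subgraph if it omits no vertex of that subgraph.

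A Hamiltonian graph of order $n$ with minimum degree at least three has cycles of $n^{1-o(1)}$ different lengths [2]. It also has a second cycle of length $n-O(n^{4/5})$ [3], and the error term has been reduced to $O(n^{2/3})$ [5]. These results do not guarantee any particular length just below $n$. As reported in [6], H\"aggkvist raised the following problem in 1984.

\medskip
{\bf Problem 1.} Find Hamiltonian graphs of large minimum degree in which no cycle omits exactly two vertices.

\medskip
Zhan [6] settled it with two theorems.

\medskip
{\bf Theorem 1} (Zhan [6]). {\it Let $d$ and $n$ be integers with $d\ge 3$ and $n\ge 15d-14$. Then some Hamiltonian graph $G$ with $|G|=n$ and $\delta(G)=d$ has no $(n-2)$-cycle.}

\medskip
{\bf Theorem 2} (Zhan [6]). {\it Let $d$, $k$ and $n$ be integers with $d\ge 3$, $k\ge 1$ and $n\ge (k+1)[(d-1)(k+3)+1]$. Then some Hamiltonian graph $G$ with $|G|=n$ and $\delta(G)=d$ has no cycle of any of the lengths $n-1,\dots,n-k$.}

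\medskip
The graphs we use are Zhan's, described as a single family. Our contribution is the proof that the cycles in question do not exist. In [6], a count of components first determines how a long cycle meets each path of the construction. Each edge by which the cycle leaves a path is then assigned a baseline class, an actual class and a movement between the two. The total movement is bounded above by examining each type of path, and below by a conservation law. This is carried out once for each theorem.

The proof below needs none of these steps. The pigeonhole principle gives one block that the cycle covers, and the rest follows by forcing edges. The forcing rules are standard in searches for Hamilton cycles (see, for example, [4]): a vertex that already has two edges of the cycle can have no more, and a vertex of the cycle with only two edges available must use both. No result from the literature is required.

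Section 2 contains the proofs, and Section 3 discusses what they leave open.

\section{Proofs of the main results}

Fix integers $d\ge 3$ and $k\ge 1$, and let $h=d-1$. The index $j$ runs over the integers modulo $k+1$.

\medskip
\noindent\textit{Construction of the vertex set.}
Take $k+1$ vertex-disjoint paths, called {\it blocks}, of the form
\[
 B_j=y_j\,x_{j,1}\,P_{j,1}\,x_{j,2}\,P_{j,2}\cdots x_{j,h}\,P_{j,h}.
\]
Here $y_j$ and the $x_{j,i}$ are single vertices. Each $P_{j,i}$ is a path of order at least two, called a {\it piece}; the orders of the pieces will be chosen later. Let $X_j=\{x_{j,1},\dots,x_{j,h}\}$, and let $z_j$ be the last vertex of $B_j$.

\medskip
\noindent\textit{Construction of the edge set.}
The edges $z_jy_{j+1}$ link the blocks into a cycle $H$. Obtain $G$ from $H$ by making every vertex of $X_j$ adjacent to
\begin{itemize}
\item $y_j$ and both endpoints of every piece of $B_j$, and
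\item all internal vertices of every piece of $B_{j+1}$.
\end{itemize}

\noindent\textit{Verification of Hamiltonicity, order and minimum degree.}
The cycle $H$ is a Hamilton cycle of $G$, and
\[
 |G|=(k+1)(h+1)+\sum_{j,i}|P_{j,i}|. \eqno (1)
\]
The {\it ports} of $B_j$ are the $2h$ neighbors of $X_j$ on $H$. They are $y_j$ and all endpoints of the pieces of $B_j$ except $z_j$. The neighborhood in $G$ of such a port consists of $X_j$ and exactly one other vertex, its {\it partner}. The partner of $y_j$ is $z_{j-1}$, and the partner of a port in a piece is its neighbor in that piece. Thus every port has degree $h+1=d$.

If $v$ is $z_j$ or an internal vertex of a piece of $B_{j+1}$, then the neighborhood of $v$ consists of $X_j$ and the two neighbors of $v$ on $H$, so $v$ has degree $d+1$. Finally, each vertex of $X_j$ is adjacent to $2h\ge d$ ports. Hence $\delta(G)=d$.

\medskip
\noindent\textit{Exclusion of near-spanning cycles.}

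\medskip
{\bf Lemma 3.} {\it Suppose that a cycle $C$ of $G$ contains all ports of $B_j$. Then $C$ contains their partners and all vertices of $X_j$, and every edge of $C$ with one end in $X_j$ has a port of $B_j$ as its other end.}

\medskip
{\bf Proof.} Each of the $2h$ ports has only one neighbor outside $X_j$, so it sends at least one edge of $C$ to $X_j$. But the $h$ vertices of $X_j$ meet at most $2h$ edges of $C$. So all of them lie on $C$, they receive exactly one edge of $C$ from each port, and they meet no other edge of $C$. The second edge of $C$ at each port therefore goes to its partner. \hfill$\Box$

\medskip
Call a piece {\it short} if its order is less than $k+2$. Short pieces occur only in the proof of Theorem 1.

\medskip
{\bf Lemma 4.} {\it If a cycle $C$ of $G$ omits at most $k$ vertices, none of which is a port in a short piece, then $C$ is a Hamilton cycle.}

\medskip
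{\bf Proof.} There are $k+1$ blocks, so $C$ covers one of them. It therefore suffices to show that if $C$ covers $B_j$, then it covers $B_{j+1}$.

By Lemma 3, $C$ has no edge from $X_j$ to $z_j$ or to an internal vertex of a piece of $B_{j+1}$. So if one of these vertices lies on $C$, both of its neighbors on $H$ lie on $C$. Applied to $z_j$, this shows that $y_{j+1}$ lies on $C$. Applied along a piece $P$ of $B_{j+1}$, it shows that
\[
 \text{if $C$ contains an internal vertex of $P$, then $C$ covers $P$.} \eqno (2)
\]

If $C$ omitted a port in $P$, then $P$ would not be short, and by (2) its $k$ or more internal vertices would be omitted too. This would make at least $k+1$ omitted vertices. Hence $C$ contains all ports of $B_{j+1}$. By Lemma 3, it also contains $X_{j+1}$ and the first two vertices of every piece of $B_{j+1}$, these being a port and its partner. So $C$ covers the pieces of order two, and by (2) it covers the others. Thus $C$ covers $B_{j+1}$. \hfill$\Box$

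\medskip
{\bf Proof of Theorem 1.}
Take $k=2$, let $P_{0,h}=az_0$ have order two, and give every other piece order at least four. By (1), we can obtain in this way any order
\[
 n\ge 3(h+1)+2+4(3h-1)=15d-14.
\]
The only port in a short piece is $a$. By Lemma 4, no cycle of length $n-1$ or $n-2$ passes through $a$.

Suppose that $C$ is an $(n-2)$-cycle, so that $C$ omits $a$. The neighbors of $z_0$ are $a$, $y_1$ and the vertices of $X_0$. If $z_0$ lies on $C$, then $C$ has an edge $z_0x$ with $x\in X_0$. Replacing it by $z_0ax$ gives an $(n-1)$-cycle through $a$, which is impossible. Hence the two omitted vertices are $a$ and $z_0$. But then $C$ covers $B_1$ and omits the partner $z_0$ of $y_1$, contrary to Lemma 3. \hfill$\Box$

\medskip
{\bf Proof of Theorem 2.}
Give every piece order at least $k+2$. By (1), we can obtain in this way any order
\[
 n\ge (k+1)[h+1+h(k+2)]=(k+1)[(d-1)(k+3)+1].
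\]
No piece is short, so by Lemma 4 every cycle of length at least $n-k$ is a Hamilton cycle. \hfill$\Box$

\section{Open problems}

Zhan [6] asks for the least numbers $f(d)$ and $g(d,k)$ that can replace the lower bounds on $n$ in Theorems 1 and 2. We have not improved his estimates, and the pieces $P_{j,i}$ with $i<h$ cannot be made short in the proof of Theorem 2. Indeed, the first vertex of such a piece is adjacent to both $x_{j,i}$ and $x_{j,i+1}$, so bypassing the rest of the piece turns $H$ into a cycle that omits exactly $|P_{j,i}|-1$ vertices. This suggests a weaker form of Zhan's problem.

\medskip
{\bf Problem 2.} Is there an absolute constant $c>0$ such that $g(d,k)\ge ck^2d$ for all $d\ge 3$ and $k\ge 1$?

\medskip
The graphs above are not regular, so they do not bear on the following question of Zhan; see [6].

\medskip
{\bf Question 3.} Must a cubic Hamiltonian graph with at least six vertices have a cycle that omits exactly two of them?

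\section*{\normalsize Declaration of AI Use}

The argument and the text of this note were produced by an AI system. The proofs do not rely on computation.

\end{document}
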